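\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\dt}{D_2(\bP^0_3)}
\newcommand{\ww}{\omega^\omega}
\newcommand{\DN}{\mathscr{DN}(\alpha)}
\newcommand{\Nk}{\mathscr{N}_k(\alpha)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Distribution normality in Pisot Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\alpha>2$ let $C(\alpha)$ be the Cantor set of numbers
$(\alpha-1)\sum_{k\geq 1}\eps_k\alpha^{-k}$ with $\eps_k\in\{0,1\}$.
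A conjecture going back to Mend\`es France (1967), Problem~10.61 in Bugeaud's
monograph, asserts that if $\alpha$ is a Pisot number, then the set $\DN$ of
$\xi\in C(\alpha)$ for which $(\xi\alpha^n)$ is uniformly distributed mod $1$
is empty. We show that the conjecture is false. It fails for
$\alpha=1+\sqrt3$ and for a positive proportion of the Pisot numbers of every
degree $d\geq2$. In these cases $\DN$ has positive Hausdorff dimension and is
$\bP^0_3$-complete. Given $\eta>0$, we also find Pisot numbers for which every
point of $C(\alpha)$ can be moved into $\DN$ by changing its digits on a set
of upper density at most $\eta$. When $\eta$ is small in terms of $k$, both
differences between $\DN$ and the set of points whose digits are normal of
order $k$ are then $\dt$-complete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definability Notions}
In a Polish space, $\bS^0_1$ is the class of open sets, $\bP^0_n$ consists of
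the complements of $\bS^0_n$ sets, and $\bS^0_{n+1}$ consists of the countable
unions of $\bP^0_n$ sets. The class $\dt$ consists of the differences of two
$\bP^0_3$ sets. If $\Gamma$ is one of these classes, we call a set
$\Gamma$-\emph{complete} when it lies in $\Gamma$ and its complement does not.
A set in $\Gamma$ is $\Gamma$-complete as soon as one of its continuous
preimages is. Our test sets will be
\[
P_0=\{x\in\ww\colon x(2n)\to\infty\},\qquad
P_1=\{x\in\ww\colon x(2n+1)\to\infty\}.
\]
Each is $\bP^0_3$-complete \cite[\S23.A]{Kechris}, and both $P_0\sm P_1$ and
$P_1\sm P_0$ are $\dt$-complete (see \cite[\S3]{AJM}).

H.\ Ki and T.\ Linton \cite{KiLinton} showed that normality in an integer base
defines a $\bP^0_3$-complete set. D.\ Airey, S.\ Jackson, and B.\ Mance
\cite{AJM} compared several kinds of normality for Cantor series expansions.
Under natural hypotheses they found that all the non-trivial differences are
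$\dt$-complete. S.\ Jackson, B.\ Mance, and J.\ Vandehey \cite{JMV} obtained a
result of the same kind for continued fractions and integer bases. Such a
theorem shows in particular that the set in question is not empty. Here we
prove such theorems for a set that was conjectured to be empty.

\subsection{Normal Numbers and Pisot Numbers}
For an integer base, the statistics of the digits and the distribution of the
orbit determine each other.

\begin{thm}[D.\ D.\ Wall \cite{Wall}]\label{wall}
Let $b\geq2$ be an integer. The base $b$ digits of $\xi$ form a normal
sequence exactly when $(\xi b^n)$ is uniformly distributed mod $1$.
\end{thm}

A \emph{Pisot number} is a real algebraic integer $\alpha>1$ whose other
conjugates lie in the open unit disc. Its powers approach integers
exponentially fast, so it behaves in many ways like an integer base.
For instance, A.\ Bertrand-Mathis \cite{Bertrand} proved that normality of the
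greedy expansion of $\xi$ in a Pisot base $\alpha$ forces $(\xi\alpha^n)$ to
be uniformly distributed mod $1$.

For $\alpha>2$ and $\eps=(\eps_k)_{k\geq1}\in\{0,1\}^\N$ put
\[
\xi(\eps)=(\alpha-1)\sum_{k=1}^\infty\eps_k\alpha^{-k}.
\]
This map is a homeomorphism onto a Cantor set $C(\alpha)\subseteq[0,1]$ of
Hausdorff dimension $\log2/\log\alpha$. We call the $\eps_k$ the \emph{digits}
of $\xi(\eps)$.

\begin{defin}
A point $\xi\in C(\alpha)$ is \emph{distribution normal} if $(\xi\alpha^n)$ is
uniformly distributed mod $1$. We write $\DN$ for the set of these points.
We write $\Nk$ for the set of $\xi\in C(\alpha)$ in whose digit sequence every
binary word of length $k$ has limiting frequency $2^{-k}$.
\end{defin}

Both sets are $\bP^0_3$, the first by Weyl's criterion. The following
conjecture originates in work of M.\ Mend\`es France \cite{MF}, and is recorded
by Y.\ Bugeaud as Problem~10.61 in \cite{Bugeaud}.

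\begin{conj}\label{mf}
If $\alpha>2$ is a Pisot number, then $\DN=\emptyset$.
\end{conj}

There are several reasons to expect this. For integer $\alpha$ it follows from
Theorem~\ref{wall}. For every Pisot $\alpha>2$, almost no point of $C(\alpha)$
is distribution normal, by a computation that goes back to P.\ Erd\H{o}s
\cite{Erdos} (Lemma~\ref{typical} below). If $\alpha$ is large and its other
conjugates are small, then no point of $C(\alpha)$ even has a dense orbit
(see \S\ref{further}). We know of no earlier counterexample. A different
problem of Mend\`es France on the sequences $(\xi\alpha^n)$, concerning their
spectrum, was recently settled by H.\ B.\ \"Ozcan \cite{Ozcan}.

\subsection{Statement of Results}
We first show that Conjecture~\ref{mf} is false.

\begin{thm}\label{example}
For $\alpha=1+\sqrt3$ there are $\xi\in C(\alpha)$ such that $(\xi\alpha^n)$
is uniformly distributed mod $1$. They form a $\bP^0_3$-complete set of
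Hausdorff dimension greater than $0.3$.
\end{thm}

This is a case of a general criterion. For a Pisot number $\alpha$ of degree
$d\geq2$, let $\Theta$ be the set of its $d-1$ other conjugates, and put
\[
\rho=\max_{\theta\in\Theta}|\theta|,\qquad
c_0=\sum_{\theta\in\Theta}(1-\theta)=d-1+\alpha-\operatorname{Tr}\alpha>0.
\]

\begin{thm}\label{criterion}
Let $\alpha>2$ be a Pisot number of degree $d\geq2$. Suppose that some real
polynomial $R(X)=1+r_1X+\dots+r_DX^D$ vanishes on $\Theta$ and satisfies
\begin{equation}\label{hyp}
|r_1|+\dots+|r_D|+\frac1{c_0}\leq2.
\end{equation}
Then $\DN$ is $\bP^0_3$-complete, and
$\dim_H\DN\geq\log(1/\rho)/\log\alpha>0$.
\end{thm}

\begin{cor}\label{families}
The conclusions of Theorem~\ref{criterion} hold in the following cases.
\begin{enumerate}
\item For every quadratic Pisot number $\alpha>2$ whose conjugate is at most
$-1/\sqrt2$.
\item For each $d\geq2$, for a positive proportion of the Pisot numbers of
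degree $d$ below $Y$. The proportion is bounded away from $0$ as $Y\to\infty$.
\end{enumerate}
\end{cor}

In high degree the conjecture can fail much more severely. Write
$H(\eta)=-\eta\log_2\eta-(1-\eta)\log_2(1-\eta)$.

\begin{thm}\label{changes}
Let $0<\eta\leq1/2$, let $a,d\geq2+16/\eta$ be integers, and let $\alpha$ be
the largest real root of $X^d-aX^{d-1}+a-2$. Then $\alpha$ is a Pisot number,
and every $u\in\{0,1\}^\N$ can be changed on a set of upper density at most
$\eta$ to give a sequence $\eps$ with $\xi(\eps)\in\DN$. Moreover,
\[
\dim_H\DN\geq(1-H(\eta))\dim_HC(\alpha).
\]
\end{thm}

For these $\alpha$ we also determine the complexity of the difference sets.

\begin{thm}\label{differences}
Let $k\geq1$, and let $\alpha$ be as in Theorem~\ref{changes} with
$\eta<2^{-k}/k$. Then $\DN\sm\Nk$ and $\Nk\sm\DN$ are both $\dt$-complete.
\end{thm}

Thus no $\bS^0_3$ condition picks out the distribution normal points within
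$\Nk$, and none picks out the points of $\Nk$ within $\DN$. Order $k$ cannot be
replaced by full normality of the digits, since Lemma~\ref{typical} shows that
$\bigcap_k\Nk$ is disjoint from $\DN$.

The reduction in the completeness proofs comes from \cite{AJM}. There, two kinds of normality are
separated by finding digit changes that one of them does not register. Two
operations are then applied on successive intervals, with intensities
governed by $x(2n)$ and $x(2n+1)$. For a Cantor series whose bases tend to
infinity, distribution normality does not register changes of size one. In
our setting a similar role is played by changes of the form
$U_n+r_1U_{n+1}+\dots+r_DU_{n+D}$ with $(U_n)$ bounded. Their effect on
$\xi\alpha^n$ depends only on positions beyond $n$. This lets us replace a
sequence of real random variables by a sequence of zeros and ones.

The rounding procedure is a sigma-delta scheme, as in \cite{DD}. Its use with a
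polynomial that vanishes at several prescribed points is known from the
study of simultaneous expansions \cite{Gunturk,DJK,HS}. Adding uniform noise
before rounding is the classical device of dithering \cite{Schuchman}. Our
main observation is that, when the scheme is run from right to left, the noise
at position $n$ is independent of everything else that contributes to
$\xi\alpha^n$ mod $1$. This gives exact uniform distribution.

\section{$\bP^0_3$-completeness of $\DN$}

From now on $\alpha>2$ is a Pisot number of degree $d\geq2$, and
$e(t)=\exp(2\pi it)$. Define
\[
c_j=(\alpha-1)\alpha^j\quad(j<0),\qquad
c_j=\sum_{\theta\in\Theta}(1-\theta)\theta^j\quad(j\geq0).
\]
These numbers are real and decay exponentially in both directions, so
$K=\sum_{j\in\Z}|j|\,|c_j|$ is finite. For $j\geq0$ the trace of
$(\alpha-1)\alpha^j$ is an integer. Hence $c_j\equiv(\alpha-1)\alpha^j\pmod1$
for all $j\in\Z$.

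Let $\Omega=\{0,1\}^\Z$, with the shift $(\sigma\eps)_n=\eps_{n+1}$. We regard
a one-sided sequence $\eps_1\eps_2\cdots$, or a finite word
$\eps_1\cdots\eps_L$, as a point of $\Omega$ by putting zeros in all other
positions. The map
\[
F\colon\Omega\to\R/\Z,\qquad F(\eps)=\sum_{j\in\Z}c_j\eps_{-j}\bmod1,
\]
is continuous, and for $\eps\in\{0,1\}^\N$ and $n\geq0$ we have
\begin{equation}\label{orbit}
\xi(\eps)\alpha^n\equiv\sum_{j\in\Z}c_j\eps_{n-j}\equiv F(\sigma^n\eps)\pmod1.
\end{equation}

Suppose that $\eps,\eps'\in\Omega$ agree on a finite interval $I$. For each $j$
there are at most $|j|$ integers $n\in I$ with $n-j\notin I$. So for $h\geq1$,
\begin{equation}\label{boundary}
\Big|\sum_{n\in I}e(hF(\sigma^n\eps))-\sum_{n\in I}e(hF(\sigma^n\eps'))\Big|
\leq2\pi hK.
\end{equation}

\begin{defin}
Put $A=4(1+2\pi K/c_0+2\pi K)$. For a binary word $v$ of length $L\geq1$ let
$S_h(v)=\sum_{n=1}^Le(hF(\sigma^nv))$. We call $v$ \emph{good} if
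\[
\sum_{h=1}^\infty2^{-h}|S_h(v)|\leq A\sqrt L.
\]
\end{defin}

\begin{lem}\label{concat}
If $v_L$ is a good word of length $L$ for every $L\geq1$, then
$\xi(v_1v_2v_3\cdots)\in\DN$. If there are $c,s>0$ such that for every $L$
there are at least $c\alpha^{sL}$ good words of length $L$, then
$\dim_H\DN\geq s$.
\end{lem}

\begin{proof}
Put $T_L=L(L+1)/2$, and let $T_L\leq N<T_{L+1}$. For
$\xi=\xi(v_1v_2\cdots)$ and fixed $h\geq1$, \eqref{orbit} and
\eqref{boundary} give
\[
\Big|\sum_{n=1}^Ne(h\xi\alpha^n)\Big|
\leq L+\sum_{l=1}^L\big(2^hA\sqrt l+2\pi hK\big)=O(N^{3/4}).
\]
So $\xi\in\DN$ by Weyl's criterion.

For the second claim, choose the $v_L$ independently and uniformly among the
good words. For $N$ as above, a given word of length $N$ is a prefix of
$v_1v_2\cdots$ with probability at most
$c^{-L}\alpha^{-sT_L}=\alpha^{-sN+O(\sqrt N)}$. Two points of $C(\alpha)$
whose first $N$ digits are not the same are at distance at least
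$(\alpha-2)\alpha^{-N}$. The mass distribution principle
\cite[Chapter~4]{Falconer} now gives $\dim_H\DN\geq s$.
\end{proof}

We will produce good words at random.

\begin{defin}\label{scheme}
Let $R(X)=\sum_{i=0}^Dr_iX^i$ be a real polynomial with $r_0=1$ that vanishes
on $\Theta$. A \emph{rounding scheme of length $L$} for $R$ is a uniformly
bounded family of real random variables $s_n,U_n,\eps_n$, indexed by the
integers $n\leq L$, with the following properties. We put $U_n=\eps_n=0$ for
$n>L$.
\begin{enumerate}
\item The $s_n$ are independent, and each is uniformly distributed on an
interval of length $1/c_0$.
\item $U_n$ and $\eps_n$ are Borel functions of $s_n,s_{n+1},\dots,s_L$.
\item For all $n\leq L$ we have $\eps_n\in\{0,1\}$ and
$\eps_n=s_n+\sum_{i=0}^Dr_iU_{n+i}$.
\end{enumerate}
\end{defin}

The next lemma is the heart of the argument.

\begin{lem}\label{key}
In a rounding scheme of length $L$, the random variable $X_n=F(\sigma^n\eps)$
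is uniformly distributed on $\R/\Z$ for every $n\leq L$. The word
$\eps_1\cdots\eps_L$ is good with probability at least $1/2$.
\end{lem}

\begin{proof}
Fix $n\leq L$ and substitute property (3) into $\sum_{j\geq0}c_j\eps_{n-j}$.
All the series involved converge absolutely. For $l\geq0$, the coefficient of
$U_{n-l}$ in the result is
\[
\sum_{i=0}^Dr_ic_{l+i}=\sum_{\theta\in\Theta}(1-\theta)\theta^lR(\theta)=0.
\]
So the only $U$'s that remain are $U_{n+1},\dots,U_{n+D}$. By property (2),
these are functions of $s_{n+1},\dots,s_L$, and so is the other part
$\sum_{j<0}c_j\eps_{n-j}$ of $X_n$. Therefore
\begin{equation}\label{split}
X_n\equiv\sum_{j\geq0}c_js_{n-j}+G_n(s_{n+1},\dots,s_L)\pmod1
\end{equation}
for some Borel function $G_n$. The term $c_0s_n$ is uniformly distributed on
an interval of length $1$, and it is independent of all the other terms.
Thus $X_n$ is uniformly distributed on $\R/\Z$.

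Now let $j\geq1$ with $n+j\leq L$, and let $h\geq1$. By \eqref{split},
$X_n-X_{n+j}$ is the sum of $(c_0-c_j)s_n$ and a random variable independent
of $s_n$. Put $\zeta=s_n-\E s_n$. Then $|\zeta|\leq1/(2c_0)$ and
$\E\,e(hc_0\zeta)=0$, so
\[
\big|\E\,e(h(X_n-X_{n+j}))\big|
\leq\big|\E\big[e(hc_0\zeta)\big(e(-hc_j\zeta)-1\big)\big]\big|
\leq\frac{\pi h|c_j|}{c_0}.
\]
It follows that
\[
\E\Big|\sum_{n=1}^Le(hX_n)\Big|^2\leq L\Big(1+\frac{2\pi hK}{c_0}\Big).
\]
For $v=\eps_1\cdots\eps_L$, the Cauchy--Schwarz inequality and
\eqref{boundary} now give $\E|S_h(v)|\leq hA\sqrt L/4$. Since
$\sum_{h\geq1}h2^{-h}=2$, the expectation of $\sum_h2^{-h}|S_h(v)|$ is at most
$A\sqrt L/2$. Markov's inequality completes the proof.
\end{proof}

Next we set up the reduction, which is a variant of the one in \cite{AJM}.
Fix $z^0,z^1,z^2\in\{0,1\}^\N$. For $x\in\ww$ and $n\geq0$, let $W_n$ be the
word formed by the prefixes of $z^0$, $z^1$, and $z^2$, in this order, of
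respective lengths
\[
2^n,\qquad\Big\lfloor\frac{2^n}{x(2n)+1}\Big\rfloor,\qquad
\Big\lfloor\frac{2^n}{x(2n+1)+1}\Big\rfloor.
\]
Put $\psi(x)=W_0W_1W_2\cdots$. The map $\psi\colon\ww\to\{0,1\}^\N$ is
continuous. Among the first $N$ digits of $\psi(x)$, let $t_i(N)$ be the number
that were copied from $z^i$.

\begin{lem}\label{splice}
We have $t_1(N)/N\to0$ if and only if $x\in P_0$, and $t_2(N)/N\to0$ if and
only if $x\in P_1$. If $\varphi\colon\Omega\to\mathbb C$ is continuous and
$\frac1N\sum_{n=1}^N\varphi(\sigma^nz^i)\to m_i$ for $i=0,1,2$, then
\begin{equation}\label{average}
\sum_{n=1}^N\varphi(\sigma^n\psi(x))=m_0t_0(N)+m_1t_1(N)+m_2t_2(N)+o(N).
\end{equation}
\end{lem}

\begin{proof}
If position $N$ lies in $W_n$, then $2^n\leq N<6\cdot2^n$ and
$t_1(N)\leq\sum_{j\leq n}2^j/(x(2j)+1)$. This is $o(N)$ when $x\in P_0$. If
$x\notin P_0$, then $x(2n)$ takes some value $q$ infinitely often. At the end
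of each corresponding $W_n$ we have $t_1(N)\geq\lfloor2^n/(q+1)\rfloor$, so
$t_1(N)/N$ does not tend to $0$. The argument for $t_2$ is the same.

Let $\delta>0$. Choose $r$ such that $\varphi$ varies by at most $\delta$
between points that agree on $[-r,r]$. Choose $M$ such that
$|\sum_{n=1}^l\varphi(\sigma^nz^i)-lm_i|\leq\delta l+M$ for all $l$ and $i$.
The first $N$ digits of $\psi(x)$ consist of $O(\log N)$ prefixes of the $z^i$.
A prefix of $z^i$ of length $l$ contributes $lm_i$ to the left side of
\eqref{average}, with an error of at most $2\delta l+M+4r\|\varphi\|_\infty$.
Summing these errors and letting $\delta\to0$ proves \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Fix $L$. Let the $s_n$, $n\leq L$, be independent and uniformly distributed on
the interval of length $1/c_0$ centered at $1/2$. Put $U_n=\eps_n=0$ for
$n>L$. For $n=L,L-1,L-2,\dots$ in turn, define
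\[
y_n=s_n+\sum_{i=1}^Dr_iU_{n+i},\qquad
\eps_n=\begin{cases}1&\text{if }y_n\geq1/2,\\0&\text{if }y_n<1/2,\end{cases}
\qquad U_n=\eps_n-y_n.
\]
We claim that $|U_n|\leq1/2$ for all $n$. If this holds for all indices greater
than $n$, then \eqref{hyp} gives
\[
\Big|y_n-\frac12\Big|\leq\frac1{2c_0}+\frac12\sum_{i=1}^D|r_i|\leq1.
\]
So $y_n\in[-1/2,3/2]$, and $|U_n|\leq1/2$. We have therefore defined a rounding
scheme, and Lemma~\ref{key} applies.

The word $\eps_1\cdots\eps_L$ confines $X_L$ to an arc of length at most
$\sum_{j\geq L}|c_j|\leq M\rho^L$, where $M$ depends only on $\alpha$. As $X_L$
is uniformly distributed, each word occurs with probability at most $M\rho^L$.
Hence there are at least $\rho^{-L}/(2M)$ good words of length $L$. By
Lemma~\ref{concat}, $\DN$ is non-empty and has dimension at least
$\log(1/\rho)/\log\alpha$.

Finally, take $z^0=z^1$ with $\xi(z^0)\in\DN$, and let $z^2$ be the zero
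sequence. Applying Lemma~\ref{splice} to $\varphi=e(hF)$ for $h\geq1$ gives
\[
\sum_{n=1}^Ne\big(h\,\xi(\psi(x))\,\alpha^n\big)=t_2(N)+o(N).
\]
So $\xi(\psi(x))\in\DN$ if and only if $x\in P_1$, and $\DN$ is
$\bP^0_3$-complete.
\end{proof}

\begin{remark}\label{rouche}
Let $f=X^d-a_1X^{d-1}-\dots-a_d\in\Z[X]$, where $a_d\neq0$ and
$a_1>1+|a_2|+\dots+|a_d|$. By Rouch\'e's theorem, $f$ has $d-1$ roots in the
open unit disc. Since $f(1)<0$, the remaining root $\alpha$ is real and greater
than $1$. A non-constant monic factor of $f$ in $\Z[X]$ has a non-zero constant
term, so its roots cannot all lie in the open unit disc. Thus $f$ is
irreducible, and $\alpha$ is a Pisot number of degree $d$ with
$c_0=d-1+\alpha-a_1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{families} and Theorem~\ref{example}]
Suppose that $\Theta=\{-\lambda\}$ with $0<\lambda<1$, and take
$R=1+X/\lambda$. Here $c_0=1+\lambda$, so \eqref{hyp} reads
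\[
\frac1\lambda+\frac1{1+\lambda}\leq2.
\]
This is equivalent to $2\lambda^2\geq1$, which proves (1). For
$\alpha=1+\sqrt3$ we have $\lambda=\sqrt3-1=0.732\ldots>1/\sqrt2$ and
$\log(1/\lambda)/\log\alpha=0.310\ldots$. This proves Theorem~\ref{example}.

For (2), fix $d$ and consider the polynomials $f$ of Remark~\ref{rouche} with
$a_1=a$ large and
\[
0.8a\leq a_d\leq0.85a,\qquad\sum_{1<i<d}|a_i|\leq0.05a.
\]
We have $|\alpha-a|<d-1$, and so the equation $f(\alpha)=0$ gives
$\alpha-a=a_2/a+O(1/a)$. Thus $c_0\geq1.8-O(1/a)$. (For $d=2$ we use
$a_2\geq0.8a$, and for $d\geq3$ we use $|a_2|\leq0.05a$.) Take $R=f/f(0)$. The
left side of \eqref{hyp} is at most
\[
\frac{1.05}{0.8}+\frac1{1.8}+O(1/a),
\]
which is less than $2$ for large $a$. Each large $a$ provides $\gg a^{d-1}$
polynomials, so we obtain $\gg Y^d$ Pisot numbers below $Y$. The minimal
polynomial of any Pisot number of degree $d$ below $Y$ has coefficients
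$O(Y)$, so there are $O(Y^d)$ such numbers in all.
\end{proof}

\section{Proofs of Theorems~\ref{changes} and \ref{differences}}

\subsection{Changing Few Digits}
We use a second rounding scheme, which follows a given word as closely as it
can.

\begin{proof}[Proof of Theorem~\ref{changes}]
Let $f=X^d-aX^{d-1}+a-2$ and $m=d-1$. By Remark~\ref{rouche}, $\alpha$ is a
Pisot number. Since $f(a-1)<0<f(a)$, we have $a-1<\alpha<a$, and so $c_0>d-2$.
Take
\[
R=\frac f{a-2}=1-X^m+\frac{X^{m+1}-2X^m}{a-2}.
\]
Put $\beta=\eta/4$. The assumptions on $a$ and $d$ give
\begin{equation}\label{drift}
\frac1{2c_0}+\frac3{a-2}\leq\beta.
\end{equation}

We claim that every binary word $u_1\cdots u_L$ differs from some good word of
length $L$ in at most $\eta L$ places. Put $u_n=0$ for $n\leq0$, and let
$\chi_n=1-2u_n\in\{\pm1\}$. For $n\leq L$ let
\[
s_n=u_n+\beta\chi_n+\zeta_n,
\]
where the $\zeta_n$ are independent and uniformly distributed on
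$[-\frac1{2c_0},\frac1{2c_0}]$. Property (3) of Definition~\ref{scheme} now
takes the form
\begin{equation}\label{update}
U_n=U_{n+m}-\delta_n+(\eps_n-u_n),\qquad
\delta_n=\beta\chi_n+\zeta_n+\frac{U_{n+m+1}-2U_{n+m}}{a-2}.
\end{equation}
Start with $U_n=\eps_n=0$ for $n>L$, and consider $n=L,L-1,\dots$ in turn. If
$|U_{n+m}-\delta_n|\leq1$, put $\eps_n=u_n$. Otherwise put $\eps_n=1-u_n$, and
say that a \emph{change} occurs at $n$. In both cases define $U_n$ by
\eqref{update}.

We check by induction that $|U_n|\leq1$. If this holds for all indices greater
than $n$, then \eqref{drift} gives $0\leq\chi_n\delta_n\leq2\beta$. If there is
no change at $n$, then $|U_n|\leq1$ by construction, and
$|U_n-U_{n+m}|\leq2\beta$. If there is a change at $n$, then necessarily
\[
-1-2\beta\leq\chi_n(U_{n+m}-\delta_n)<-1.
\]
Since $\eps_n-u_n=\chi_n$, this yields $|U_n|\leq2\beta\leq1$. So we have a
rounding scheme.

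To count the changes, follow one residue class mod $m$ downward. At the start,
and immediately after each change, we have $|U_n|\leq2\beta$. If the next
change in this class comes $j$ steps later, then $2\beta(j+1)>1$. Thus
$j>2/\eta-1\geq1/\eta$. So each change in $[1,L]$ ends a run of at least
$1/\eta$ positions of $[1,L]$, and these runs are disjoint. Every outcome
therefore has at most $\eta L$ changes in $[1,L]$. By Lemma~\ref{key} some
outcome is good, which proves the claim.

Given $u\in\{0,1\}^\N$, cut it into consecutive words of lengths $1,2,3,\dots$,
and replace each by a good word as in the claim. The resulting sequence $\eps$
differs from $u$ on a set of upper density at most $\eta$, and
$\xi(\eps)\in\DN$ by Lemma~\ref{concat}.

At most $2^{H(\eta)L}$ words of length $L$ differ from a given one in at most
$\eta L$ places. So the claim also shows that there are at least
$2^{(1-H(\eta))L}$ good words of length $L$. The dimension bound follows from
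Lemma~\ref{concat}.
\end{proof}

\subsection{Completeness of $\DN\sm\Nk$ and $\Nk\sm\DN$}
A sequence $z\in\{0,1\}^\N$ is \emph{generic} for a shift-invariant probability
measure $\mu$ on $\Omega$ if
$\frac1N\sum_{n=1}^N\varphi(\sigma^nz)\to\int\varphi\,d\mu$ for every
continuous $\varphi$. We use the standard fact that every such measure, ergodic
or not, has a generic sequence (see \cite{Sigmund}). The normal binary
sequences are those generic for the uniform Bernoulli measure.

\begin{lem}\label{typical}
If $z$ is a normal binary sequence, then
$\frac1N\sum_{n=1}^Ne(\xi(z)\alpha^n)$ converges to a non-zero limit.
\end{lem}

\begin{proof}
By \eqref{orbit}, the limit exists and equals
$\prod_{j\in\Z}\frac12(1+e(c_j))$. Since $\sum|c_j|<\infty$, it suffices to see
that $c_j\not\equiv1/2\pmod1$ for all $j$. For $j\geq0$ this holds because
$(\alpha-1)\alpha^j$ is an algebraic integer. For the other $j$, we have
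$1/2<c_{-1}<1$ and $0<c_j\leq(\alpha-1)/\alpha^2<1/4$ when $j\leq-2$.
\end{proof}

Let $\mathscr M$ be the set of shift-invariant probability measures on $\Omega$
whose image under $F$ is Lebesgue measure. This set is convex and weak*
compact. If $z$ is generic for a member of $\mathscr M$, then $\xi(z)\in\DN$.
For a word $B$ of length $k$, let $[B]$ be the set of $\eps\in\Omega$ with
$\eps_1\cdots\eps_k=B$. For an invariant measure $\mu$, let
$p(\mu)=(\mu[B])_{B\in\{0,1\}^k}$. Let $\bar p$ be the vector with all entries
equal to $2^{-k}$.

\begin{lem}\label{measures}
Under the hypotheses of Theorem~\ref{differences}, there are
$\mu_0,\mu_1\in\mathscr M$ with $p(\mu_0)=\bar p$ and $p(\mu_1)\neq\bar p$.
\end{lem}

\begin{proof}
Let $\nu$ be any invariant probability measure. Apply Theorem~\ref{changes} to
a sequence generic for $\nu$, and call the result $\eps$. Any weak* limit point
$\mu$ of $\frac1N\sum_{n=1}^N\delta_{\sigma^n\eps}$ lies in $\mathscr M$ and
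satisfies
\begin{equation}\label{dense}
\|p(\mu)-p(\nu)\|_\infty\leq k\eta<2^{-k}.
\end{equation}
Taking for $\nu$ the point mass at the zero sequence gives $\mu_1$.

Consider the real vectors $(p_B)$ with $\sum_Bp_B=1$ and
$p_{0B'}+p_{1B'}=p_{B'0}+p_{B'1}$ for all words $B'$ of length $k-1$. They form
an affine space $\bar p+V$, which contains every $p(\nu)$. Conversely, each
non-negative vector in this space equals $p(\nu)$ for a stationary Markov
measure $\nu$. In particular this applies to $\bar p+v$ whenever $v\in V$ and
$\|v\|_\infty\leq2^{-k}$.

Suppose that $\bar p$ is not in the compact convex set $p(\mathscr M)$. Then
there is a linear functional $\Lambda$ of norm one on $(V,\|\cdot\|_\infty)$
such that $\Lambda(p(\mu)-\bar p)<0$ for all $\mu\in\mathscr M$. By the last
paragraph there is an invariant $\nu$ with $\Lambda(p(\nu)-\bar p)=2^{-k}$. The
measure $\mu\in\mathscr M$ given by \eqref{dense} then has
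$\Lambda(p(\mu)-\bar p)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{differences}]
Let $z^0$ and $z^1$ be generic for the measures $\mu_0$ and $\mu_1$ of
Lemma~\ref{measures}, and let $z^2$ be a normal binary sequence. Form $\psi$
from these three sequences. Inserting pieces of $z^1$ will disturb only the
digit frequencies, and inserting pieces of $z^2$ will disturb only the
distribution.

First apply Lemma~\ref{splice} to $\varphi=1_{[B]}-2^{-k}$, where $B$ has
length $k$. Here $m_0=m_2=0$ for every $B$, while $m_1\neq0$ for some $B$.
Hence $\xi(\psi(x))\in\Nk$ if and only if $t_1(N)/N\to0$, that is, if and only
if $x\in P_0$.

Next apply it to $\varphi=e(hF)$, where $h\geq1$. Here $m_0=m_1=0$ for every
$h$, while $m_2\neq0$ for $h=1$ by Lemma~\ref{typical}. Hence
$\xi(\psi(x))\in\DN$ if and only if $x\in P_1$.

So the preimages of $\Nk\sm\DN$ and $\DN\sm\Nk$ under the continuous map
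$\xi\circ\psi$ are $P_0\sm P_1$ and $P_1\sm P_0$. Both sets lie in $\dt$, and
so both are $\dt$-complete.
\end{proof}

\subsection{Further Discussion}\label{further}
The factor $\alpha-1$ in the definition of $C(\alpha)$ is not essential. Let
$t\in\Z[\alpha]$, and let $t_\theta$ be its conjugate corresponding to
$\theta\in\Theta$. For the numbers $t\sum_k\eps_k\alpha^{-k}$ we put
$c_j=t\alpha^j$ when $j<0$ and $c_j=-\sum_\theta t_\theta\theta^j$ when
$j\geq0$. If $c_0\neq0$, then the proof of Theorem~\ref{criterion} goes through
with $|c_0|$ in place of $c_0$. For $t=1$ we have $|c_0|=d-1$, and the
polynomials used for Corollary~\ref{families}(2) satisfy \eqref{hyp} when
$d\geq3$ and $a$ is large. So there are arbitrarily large Pisot numbers
$\alpha$ for which $(\xi\alpha^n)$ can be uniformly distributed mod $1$ even
though the greedy base $\alpha$ expansion of $\xi$ contains only the digits $0$
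and $1$.

Some condition on the conjugates is needed. The set $F(\Omega)$ is covered by
$2^{p+q}$ arcs of length $O(\alpha^{-p}+\rho^q)$, for any $p,q\geq1$. It is
therefore a closed null set whenever
\begin{equation}\label{cover}
\frac{\log2}{\log\alpha}+\frac{\log2}{\log(1/\rho)}<1,
\end{equation}
and then Conjecture~\ref{mf} holds for $\alpha$. We claim no novelty for this
covering argument. It applies to every $t$, and it shows that the constant $2$
in \eqref{hyp} is the right one for general $t$. Indeed, let $\alpha>2$ be
quadratic with conjugate $\theta$. If $|\theta|>1/2$, then $R=1-X/\theta$
satisfies \eqref{hyp} for every large integer $t$. If $|\theta|$ stays below a
constant less than $1/2$, then \eqref{cover} holds for all large $\alpha$, and
no $t$ works.

We have not determined all the $\alpha$ for which $\DN$ is empty. In
particular, our method does not reach Pisot units. To see this, let
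$\kappa=|r_1|+\dots+|r_D|$, which exceeds $1$ because $R$ has a zero in the
open unit disc. The function $\kappa R/(\kappa^2+R-1)$ is analytic and bounded
by $1$ on that disc. It vanishes on $\Theta$ and takes the value $1/\kappa$ at
$0$. Jensen's formula gives
$1/\kappa\leq\prod_\theta|\theta|=|\operatorname{Norm}\alpha|/\alpha$. So
\eqref{hyp} forces $\alpha<2|\operatorname{Norm}\alpha|$. We do not know
whether Conjecture~\ref{mf} fails for some Pisot unit.

\end{document}
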